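\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}

\title{Finite configurations and Fourier restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_1,\dots,B_k$ be real matrices as in the configuration theorem of Chan, {\L}aba and Pramanik. We prove that the support of a probability measure on $[0,1]^n$ contains a non-trivial configuration $\{x+B_jy\}$ whenever the measure obeys an $L^2\to L^q$ Fourier extension estimate with constant $M$ and $q\le 2+c(\log M)^{-K}$. No pointwise Fourier decay is assumed. Consequently, for a measure of dimension $n-\eps$ with any power of Fourier decay, the configurations occur in every subset of measure at least $\exp(-\eps^{-\gamma})$, and the constants in the hypotheses may be as large as $\exp(\eps^{-\gamma})$. For three-term progressions these bounds are optimal apart from the values of $K$ and $\gamma$. The main step is a Kelley--Meka theorem for unbounded functions and real matrix coefficients.
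\end{abstract}

\tableofcontents

\section{Introduction}

Every set of positive Lebesgue measure in $\R^n$ contains similar copies of all finite sets. Full Hausdorff dimension is no substitute: by results of Keleti \cite{Ke} and Maga \cite{Ma}, it does not force any given three-point pattern in the line or the plane. Positive results for null sets assume instead that the set carries a probability measure $\mu$ on $[0,1]^n$ with
\begin{enumerate}[(a)]
\item $\mu(B(x,t))\le C_1t^{n-\eps}$ for $x\in\R^n$ and $0<t\le1$;
\item $|\wh\mu(\xi)|\le C_2(1+|\xi|)^{-\beta/2}$ for $\xi\in\R^n$.
\end{enumerate}
{\L}aba and Pramanik \cite{LP} found three-term progressions under such hypotheses. The extension to systems of $n\times(m-n)$ matrices $\BB=(B_1,\dots,B_k)$ reads as follows.

\begin{theorem}[Chan, {\L}aba, Pramanik \cite{CLP}]\label{clp}
Let $n\lceil (k+1)/2\rceil\le m<nk$ and $2(nk-m)/k<\beta<n$, and let $\BB$ be non-degenerate in the sense of \cite{CLP}. For each $C$ there is $\eps_0>0$ such that, if (a) and (b) hold with $C_1=C_2=C$ and $\eps<\eps_0$, then $\supp\mu$ contains a configuration $\{x+B_jy\}_{j=1}^k$ with $y$ outside any given finite union of proper subspaces.
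\end{theorem}

When $n$ divides $m$, Henriot, {\L}aba and Pramanik \cite[Theorem 9.1]{HLP} allowed any $\beta>0$ and $C_2=\eps^{-O(1)}$, with $C_1$ still bounded. Shmerkin \cite{Sh} showed that $\eps_0$ must depend on $C$. Neither \cite{CLP} nor \cite{HLP} gives a rate for this dependence. Both use pointwise Fourier decay, which need not survive when $\mu$ is restricted to a subset.

For three-term progressions more is known. Carnovale \cite{Ca} treated subsets of large $\mu$-measure. Carnovale and Senger \cite{CS} replaced (a) and (b) by a bound $\|\wh\mu\|_q\le M$. Their proof uses Green's smoothing by Bohr sets \cite{Gr}, which requires $q-2$ to be smaller than a power of the constant in Varnavides' theorem. By Behrend's example \cite{Be}, this is smaller than every power of $1/M$, however good the bounds in Roth's theorem may be.

We show that an extension estimate alone forces all the configurations of Theorem \ref{clp}, and that $q-2$ need only be a negative power of $\log M$.

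\subsection{Notation and definitions}

Fix $n\ge1$, $k\ge3$ and $m>n$. Put $d=m-n$ and $r=\lfloor (k-1)/2\rfloor$. Let $A_j=(I_n\ B_j)$, and let $\mathbb A$ be the $nk\times m$ matrix obtained by stacking the $A_j$.

\begin{definition}
The system $\BB$ is \emph{weakly non-degenerate} if $\mathbb A$ has rank $m$ and the rows of any $k-r=\lceil (k+1)/2\rceil$ of the matrices $A_j$ are linearly independent.
\end{definition}

The definition in \cite{CLP} asks that any $\lfloor m/n\rfloor$ of the $A_j$, together with suitable rows of one more, form an invertible matrix. So every system in Theorem \ref{clp} is weakly non-degenerate.

\begin{definition}
A set $F\subseteq\R^n$ \emph{contains non-trivial $\BB$-configurations} if, for every countable family of proper subspaces $V_i\subset\R^d$, there are $x\in\R^n$ and $y\notin\bigcup_iV_i$ with $x+B_jy\in F$ for all $j$.
\end{definition}

We write $e(t)=e^{2\pi it}$, $\wh\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$ and $u\circ v(s)=\int u(w+s)v(w)\,dw$. Densities are identified with measures. Implicit constants may depend on $\BB$.

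\subsection{The main result}

Throughout, $\BB$ is weakly non-degenerate and $\mu$ is a probability measure on $[0,1]^n$.

\begin{theorem}\label{main}
There are $K=K(n,k,m)$ and $c=c(\BB)>0$ with the following property. Suppose that $M\ge2$, that $2\le q\le2+c(\log M)^{-K}$, and that
\begin{equation}\label{R}
\|\wh{u\,d\mu}\|_{L^q(\R^n)}\le M\|u\|_{L^2(\mu)}\qquad\text{for all }u\in L^2(\mu).
\end{equation}
Then $\supp\mu$ contains non-trivial $\BB$-configurations.
\end{theorem}

Unlike (b), the estimate \eqref{R} passes to subsets. This gives a density version of Theorem \ref{clp}. Put $\gamma=1/(2K)$.

\begin{corollary}\label{rel}
Let $\beta>0$ and $0<\eps\le\eps_1(\BB,\beta)$. Suppose that (a) and (b) hold with
\[
C_1=\exp(\eps^{-\gamma}),\qquad C_2=\exp(\eps^{-1-\gamma}).
\]
Then every Borel set $F$ with $\mu(F)\ge\exp(-\eps^{-\gamma})$ contains non-trivial $\BB$-configurations.
\end{corollary}

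In particular, Theorem \ref{clp} holds for every $\beta>0$ with $\eps_0\gtrsim_\beta(\log 2C)^{-2K}$. When $\beta$ is close to $n$, the ball condition can be dropped.

\begin{corollary}\label{noball}
Let $0<\eps\le\eps_1(\BB)$. If (b) holds with $\beta=n-\eps$ and $C_2=\exp(\eps^{-\gamma})$, then $\supp\mu$ contains non-trivial $\BB$-configurations.
\end{corollary}

For progressions $\{x,x+y,x+2y\}$, Proposition \ref{sharp} shows that Theorem \ref{main} fails with $K<1$. It also shows that neither $C_1$ nor $1/\mu(F)$ in Corollary \ref{rel} can be as large as $\exp(C/\eps)$. Thus the bounds have the right form. We do not determine the best exponents, and our $K$ is large. We also do not know whether the single case $u=1$ of \eqref{R}, which is the hypothesis of \cite{CS}, suffices in this range of $q$.

\subsection{Examples}

The next statement involves no relation between constants. It therefore applies to all systems of a given size at once.

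\begin{corollary}\label{gauge}
Suppose that (b) holds for some $\beta>0$ and some $C_2$, and that
\[
\sup_{x\in\R^n,\ 0<t\le1}\ \frac{\mu(B(x,t))}{t^n\exp\big((\log (1/t))^{\gamma/2}\big)}<\infty .
\]
Then every Borel set of positive $\mu$-measure contains non-trivial $\BB$-configurations for every weakly non-degenerate $\BB$ with the given $n,k,m$. For $(n,k,m)=(2,3,4)$, every such set contains a similar copy of every triangle.
\end{corollary}

There are measures of this kind supported on Lebesgue null sets; see Section \ref{s:ex}. Collinear triples, parallelograms and the Vandermonde configurations of \cite{CLP} are also covered by the results above.

\subsection{Outline of proof}

As in \cite{LP,CLP}, we count configurations with
\[
\Lambda(f)=\int_{\R^m}\prod_{j=1}^kf(A_jz)\,dz .
\]
Section \ref{s:form} reduces the theorem to a lower bound for $\Lambda(f)$ when the density $f$ obeys \eqref{R}. The bound must not depend on $\|f\|_\infty$.

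We use the method of Kelley and Meka \cite{KM}, in the form given by Bloom and Sisask \cite{BS}. Sifting, decoupling and unbalancing all come from there, and Section \ref{s:dense} is their argument for dense sets, adapted to weights on $\R^n$. It relies on almost-periodicity \cite{CrS,Sa,SS} and Chang's lemma \cite{Ch}. The method was extended to other patterns in dense sets in \cite{FHHK,JLLOS}. To control the rank of Bohr sets we use the polynomial growth of products of commuting coefficients, as in \cite{Pi}.

There are two further steps. Section \ref{s:sparse} shows that a sparse function with no density increment has a nearly constant autocorrelation in a high $L^p$ norm. We do not build a dense model of $f$. We replace one copy of $f$ by a dense level set of a dual function, in the spirit of the densification of \cite{CFZ}, and apply the dense theory to that set. This gives a self-improving inequality, Proposition \ref{key}. Section \ref{s:main} then counts configurations by decoupling along a subspace of $\R^d$.

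\section{A multilinear form for counting configurations}\label{s:form}

\begin{lemma}\label{multi}
Let $\psi\in C_c^\infty(\R^m)$, and let $p_j\in[1,\infty]$ satisfy $\sum_j1/p_j\ge r$. If each $f_j$ is Schwartz, or bounded with compact support, then
\[
\sup_{\theta\in\R^m}\Big|\int e(-\theta\cdot z)\psi(z)\prod_{j=1}^kf_j(A_jz)\,dz\Big|\le C_\psi\prod_{j=1}^k\|\wh{f_j}\|_{p_j}.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that all $f_j$ are Schwartz. The integral then equals $\int\wh\psi(\theta-\mathbb A^t\xi)\prod_j\wh{f_j}(\xi_j)\,d\xi$. If $J\subseteq\{1,\dots,k\}$ has at least $r$ elements, the map $(\xi_j)_{j\notin J}\mapsto\sum_{j\notin J}A_j^t\xi_j$ is injective. Integrating first in these variables gives
\[
\int|\wh\psi(\theta-\mathbb A^t\xi)|\prod_{j\in J}|\wh{f_j}(\xi_j)|^{p_j}\,d\xi\le C_\psi\prod_{j\in J}\|\wh{f_j}\|_{p_j}^{p_j}
\]
whenever the $p_j$, $j\in J$, are finite. The vector $(1/p_j)$ is a convex combination of indicator vectors of such sets $J$. H\"older's inequality finishes the proof.
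\end{proof}

Fix a smooth probability density $\varphi$ supported in the unit ball. For $N\ge1$, let $\mu_N$ be the convolution of $\mu$ with $N^n\varphi(N\cdot)$.

\begin{proposition}\label{limit}
If $\wh\mu\in L^{k/r}$, then $\Lambda^*(\mu)=\lim_{N\to\infty}\Lambda(\mu_N)$ exists, and
\[
|\Lambda^*(\mu)-\Lambda(\mu_N)|\lesssim\|\wh\mu\|_{k/r}^{k-1}\,\|\wh\mu-\wh{\mu_N}\|_{k/r}.
\]
If also $\Lambda^*(\mu)>0$, then $\supp\mu$ contains non-trivial $\BB$-configurations.
\end{proposition}

\begin{proof}
Since $\mathbb A$ is injective, the measures $\nu_N=\prod_j\mu_N(A_jz)\,dz$ are supported in a fixed compact set. Take $\psi=1$ on that set. Lemma \ref{multi} gives
\[
\|\wh{\nu_N}-\wh{\nu_{N'}}\|_\infty\lesssim\|\wh\mu\|_{k/r}^{k-1}\,\|\wh{\mu_N}-\wh{\mu_{N'}}\|_{k/r},
\]
and $\wh{\mu_N}\to\wh\mu$ in $L^{k/r}$. This proves the first claim. It also shows that $\nu_N$ converges weakly to a measure $\nu$ of mass $\Lambda^*(\mu)$, supported on $\{z:A_jz\in\supp\mu\text{ for all }j\}$.

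As a uniform limit of the $\wh{\nu_N}$, the transform $\wh\nu$ vanishes at infinity. By Wiener's theorem, no projection of $\nu$ onto a line has an atom. Hence $\nu$ vanishes on every hyperplane, and so on $\bigcup_i(\R^n\times V_i)$.
\end{proof}

\section{Bohr weights}\label{s:weights}

Substituting $x-B_ky$ for $x$, we assume from now on that $B_k=0$. Split $\{1,\dots,k-1\}$ into two sets $I,J$, each with fewer than $k-r$ elements.

\begin{lemma}\label{alg}
There are $d\times n$ matrices $P,Q,E_1,\dots,E_{k-1}$ such that:
\begin{enumerate}[(i)]
\item $B_iE_j=\delta_{ij}I_n$ when $i,j\in I$, and when $i,j\in J$;
\item $B_jP=I_n$ for $j\in I$, and $B_jQ=I_n$ for $j\in J$;
\item with $R=P-Q$, the matrix $B_jR$ is invertible for every $j<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rows of the $A_j$, $j\in I\cup\{k\}$, are independent. So $(B_j)_{j\in I}$ maps $\R^d$ onto $\R^{n|I|}$, which gives (i) for $I$. For $j\notin I$, the matrix $A_j$ maps $W=\bigcap_{i\in I}\ker A_i$ onto $\R^n$. Hence a generic linear map $V:\R^n\to W$ makes all these $A_jV$ invertible. Normalize so that $A_kV=I_n$, that is, $Vs=(s,-Ps)$. Then $I_n-B_jP$ vanishes for $j\in I$ and is invertible for $j\in J$. Exchanging $I$ and $J$ gives $Q$ and the rest of (i). Part (iii) follows.
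\end{proof}

Let $\cT$ consist of $1$ and the non-zero entries of the matrices $B_j$, $E_j$, $R$, $B_jR$ and $(B_jR)^{-1}$, $j<k$. Its size is bounded in terms of $n,k,m$. Let $L$ be an even integer, large in terms of $\BB$, and put
\[
l=L^2,\qquad p=L^4,\qquad \kappa=e^{-L^{15}}.
\]
We write $X\lessapprox Y$ for $X\le(1+O(1/L))Y$, and $X\approx Y$ if this holds in both directions.

\begin{definition}
Let $\Gamma\subset\R$ be finite and $0<\rho\le1$. On each Euclidean space of dimension at most $m$, the \emph{weight} $\omega=\omega_{\Gamma,\rho}$ is the probability density proportional to $e^{-N_\omega}$, where
\[
N_\omega(x)=\frac1\rho\sum_a\Big(|x_a|+\sum_{\lambda\in\Gamma}\operatorname{dist}(\lambda x_a,\mathbb Z)\Big).
\]
It has \emph{level} $i$ if $\rho\ge e^{-i}$ and $\Gamma\subseteq\cT^i\Gamma_0$ for some $\Gamma_0$ with $|\Gamma_0|\le i$. Here $\cT^i$ is the set of products of $i$ elements of $\cT$. We write $\omega_{\Gamma',\rho'}\prec\omega_{\Gamma,\rho}$ if $\Gamma'\supseteq\Gamma$ and $\rho'\le\kappa\rho$, and we set $\omega^+=\omega_{\cT\Gamma,\kappa^2\rho}$.
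\end{definition}

A weight of level $i$ also has every higher level. Passing from $\omega$ to $\omega^+$ raises the level by at most $2L^{15}$, and $\omega^+\prec\omega$. \emph{All weights below have level $L^{80}$.} Call a function $\Theta$ \emph{negligible} for $\omega$ if $0\le\Theta\le e^L\kappa N_\omega$. For example, if $\sigma\prec\omega$, then $L^{100}N_\omega$ is negligible for $\sigma$.

\begin{lemma}\label{basic}
There is $K_1=K_1(n,k,m)\ge80$ such that the following hold.
\begin{enumerate}[(i)]
\item $\omega$ is even, $\omega(x+s)\le e^{N_\omega(s)}\omega(x)$, and every positive power of $\omega$ has non-negative Fourier transform.
\item $\|\omega\|_\infty$ and $\int e^{N_\omega/2}\omega$ are at most $\exp(L^{K_1})$.
\item $N_\omega(Sy)\le\kappa N_{\omega^+}(y)$ for every matrix $S$ with entries in $\cT\cup\{0\}$.
\item If $\Theta$ is negligible for $\omega$, then $\int e^{\Theta}\omega\le1+\kappa^{1/2}$. Hence $\|e^{\Theta/j}-1\|_{L^j(\omega)}\le\kappa^{1/(2j)}$ for $j\ge1$.
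\item If $\nu$ is a probability measure with $\int e^{N_\omega}d\nu\approx1$, then $\omega*\nu\approx\omega$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $N_\omega$ is even and subadditive. For $t>0$, both $e^{-t|x|}$ and $e^{-t\operatorname{dist}(x,\mathbb Z)}$ are positive definite. Indeed, the Fourier coefficients of the latter are $2t(1-(-1)^je^{-t/2})/(t^2+4\pi^2j^2)$. Products of positive definite functions are positive definite, so (i) follows.

For (ii) it suffices to work in one variable. Put $\rho'=\rho/(|\Gamma|+1)$. Sort the points $x\in[0,\rho']$ according to the box of side at most $\rho'$ that contains $(\lambda x\bmod 1)_{\lambda\in\Gamma}$. Some class has measure at least $(\rho'/2)^{|\Gamma|+1}$, and $N_\omega\le1$ on its difference set. Hence $\int e^{-N_\omega}\ge e^{-1}(\rho'/2)^{|\Gamma|+1}$, while $\int e^{-N_\omega/2}\le4$. At level $i$ we have $|\Gamma|\le i(i+1)^{|\cT|}$, which gives (ii).

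Part (iii) follows from subadditivity; the second factor of $\kappa$ in $\omega^+$ absorbs the constants. For (iv), Jensen's inequality gives $\int e^\Theta\omega\le(\int e^{N_\omega/2}\omega)^{2e^L\kappa}$, and we have $(x-1)^j\le x^j-1$ for $x\ge1$. Finally, (i) and Jensen's inequality show that $\omega*\nu/\omega$ lies between $\int e^{N_\omega}d\nu$ and its reciprocal.
\end{proof}

\begin{lemma}\label{avg}
Let $\tau$ be a probability density with $\tau(x+s)\le e^{\Theta(s)}\tau(x)$ for all $x,s$. Suppose that $\Theta$ and $\Theta'$ are negligible for $\sigma$. Then, for $\Phi\ge0$,
\[
\int\Phi\,\tau\le2\sup_a\int\Phi(a+s)e^{-\Theta'(s)}\sigma(s)\,ds .
\]
\end{lemma}

\begin{proof}
Average the integral on the right against $\tau(a)\,da$. The result is at least $\int\Phi\tau\cdot\int e^{-\Theta-\Theta'}\sigma$. The last factor exceeds $1/2$, by Lemma \ref{basic}(iv) and Jensen's inequality.
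\end{proof}

\begin{lemma}\label{dec}
Let $\tau$ be a probability measure with $\wh\tau\ge0$. For real $u,v\in L^2$, any point $a$ and any integer $j\ge1$, we have $\int(u\circ u)^jd\tau\ge0$ and
\[
\Big|\int(u\circ v)(a+s)^j\,d\tau(s)\Big|^2\le\int(u\circ u)^jd\tau\int(v\circ v)^jd\tau .
\]
\end{lemma}

\begin{proof}
The integral on the left equals $\int\wh\tau(\xi_1+\dots+\xi_j)\prod_{i}\wh u(\xi_i)\overline{\wh v(\xi_i)}e(a\cdot\xi_i)\,d\xi$. The first claim is the case $u=v$, $a=0$, and the second is Cauchy--Schwarz.
\end{proof}

For $g\ge0$ and $\sigma\prec\omega$, define
\[
g_{a,\omega}=g(a+\cdot)\,\omega^{1/2},\qquad U(g,a;\omega,\sigma)=\|g_{a,\omega}\circ g_{a,\omega}\|_{L^p(\sigma)} .
\]
By Cauchy--Schwarz, $U(g,0;\omega,\sigma)\le\|g\|_{L^2(\omega)}^2$.

\begin{lemma}\label{local}
Let $\sigma\prec\omega$ and $\sigma\prec\tau$ be weights. Let $f\ge0$ be bounded and $0\le\psi\in L^2(\omega)$, and put $\Psi=f\circ(\psi\omega)$. Then, for every $b$,
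\[
\|\Psi(b+\cdot)\|_{L^p(\tau)}\le2^{1/p}\,U(\psi,0;\omega,\sigma)^{1/2}\sup_aU(f,a;\omega,\sigma)^{1/2}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{basic}(i) gives $\Psi(a+s)\le e^{N_\omega(s)/2}(f_{a,\omega}\circ\psi_{0,\omega})(s)$. Apply Lemma \ref{avg} with $\Theta=N_\tau$ and $\Theta'=pN_\omega/2$, and then Lemma \ref{dec}.
\end{proof}

\section{Estimates for dense sets}\label{s:dense}

\begin{proposition}\label{dense}
Let $\omega$ have level $L^{79}$, and let $A\subseteq\R^n$ satisfy $1_A*\omega(a)\ge e^{-L^9}$ for some $a$. Then there are a point $b$ and a weight $\omega'$ such that
\[
\delta:=1_A*\omega'(b)>0,\qquad U(1_A,b;\omega',\omega'^+)\lessapprox\delta^2 .
\]
Either $\omega'=\omega$ or $\omega'\prec\omega$, and the level rises by at most $L^{73}$.
\end{proposition}

\begin{proof}
Put $\delta=1_A*\omega(a)$ and $H=U(1_A,a;\omega,\omega^+)$. We claim that one of the following holds:
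\begin{itemize}
\item $H\lessapprox\delta^2$;
\item $\sup1_A*\omega'>(1+1/L)\delta$ for some $\omega'\prec\omega$ whose level is higher by at most $L^{62}$.
\end{itemize}
The second alternative can be iterated at most $2L^{10}$ times, so the claim proves the proposition.

We may assume that $a=0$ and $H\ge\delta^2$, so that $H^p\ge e^{-2L^{13}}$. Write $\chi=\omega^{1/2}$, $h=(1_A\chi)\circ(1_A\chi)\le1$, $\sigma_1=\omega^+$ and $\sigma_2=\sigma_1^+$. The set $Y=\{N_\omega\le1/p\}$ has measure at least $1-\kappa^{1/2}$ for both $\sigma_1$ and $\sigma_2$. Since $\sigma_1*\sigma_2\approx\sigma_1$,
\[
\iint_{Y\times Y}h(b-b')^p\sigma_1(b)\sigma_2(b')\,db\,db'\ge H^p/3 .
\]
Let $S=\{h\ge(1-1/L)H\}$. The pairs with $b-b'\notin S$ contribute at most $e^{-L^3}H^p$.

For $\mathbf w\in(\R^n)^p$, put
\[
F_{\mathbf w}(b)=1_Y(b)\prod_{i=1}^p1_A(w_i+b)\frac{\chi(w_i+b)}{\chi(w_i)}\le2 .
\]
For $b,b'\in Y$, the average of $F_{\mathbf w}(b)F_{\mathbf w}(b')$ against $\omega^{\otimes p}$ is $h(b-b')^p$. Hence some $F=F_{\mathbf w}$ satisfies
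\[
\iint F(b)F(b')\big(1-L\,1_{b-b'\notin S}\big)\sigma_1(b)\sigma_2(b')\,db\,db'\ge H^p/4 .
\]
Let $\mu_i$ be the probability density proportional to $F\sigma_i$. Then $\mu_i\le16H^{-p}\sigma_i\le e^{L^{14}}\sigma_i$, and $b-b'\in S$ with probability at least $1-1/L$ under $\mu_1\times\mu_2$.

Lemma \ref{ap} provides a weight $\omega'\prec\omega$, of the required level, such that $b-b'+v\in S$ with probability $1-O(1/L)$ under $\mu_1\times\mu_2\times\omega'$. Therefore
\[
H\lessapprox\sup_s\int h(s+v)\,\omega'(v)\,dv=\int h\,\omega'\le\delta\,\big(\sup1_A*\omega'+\kappa^{1/2}\big).
\]
The equality is Lemma \ref{dec} with $j=1$. The last step uses $\chi(w+v)\le e^{N_\omega(v)}\chi(w)$ and Lemma \ref{basic}(iv). Since $\kappa^{1/2}\le\delta/L$, the claim follows.
\end{proof}

\section{Estimates for sparse functions}\label{s:sparse}

Set $K=K_1+3$, $\eta=L^{-K}$, $q=2+\eta$ and $M=e^L$. In this section, $f$ is a bounded probability density supported in $[-1,2]^n$ and satisfying
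\begin{equation}\label{Rf}
\|\wh{uf}\|_q\le M\|u\|_{L^2(f)}\qquad\text{for all }u .
\end{equation}
No estimate will depend on $\|f\|_\infty$. Note that $\|\wh f\|_s\le M$ for all $s\ge q$. By duality,
\begin{equation}\label{dual}
\|\phi\|_{L^2(f)}\le M\|\wh\phi\|_{q'}\qquad(\phi\in L^2).
\end{equation}
For $i\le L^{80}$, define
\[
\alpha_i=\sup_{a,\omega}f*\omega(a),\qquad H_i=\max\Big(\alpha_i^2,\ \sup_{a,\,\sigma\prec\omega}U(f,a;\omega,\sigma)\Big),
\]
where all weights have level $i$. Both quantities are non-decreasing in $i$, and $\alpha_0\gtrsim1$.

\begin{lemma}\label{apriori}
We have $\alpha_i\le2M^2$. For all $a,\omega,\sigma$, we have $\|f_{a,\omega}\circ f_{a,\omega}\|_{L^{4p}(\sigma)}\le4M^4$. In particular, $H_i\le4M^4$.
\end{lemma}

\begin{proof}
Let $\chi=\omega^{1/2}$. Then $\|\wh\chi\|_2=1$ and $\|\wh\chi\|_1=\chi(0)\le\exp(L^{K_1})$, so $\|\wh\chi\|_{q'}^2\le2$. Thus \eqref{dual} gives $f*\omega\le2M^2$, and then \eqref{Rf} gives $\|\wh{f_{a,\omega}}\|_q^2\le2M^4$. By the Hausdorff--Young inequality, $\|f_{a,\omega}\circ f_{a,\omega}\|_{q/\eta}\le2M^4$. Finally, $4p\le q/\eta$ and $\|\sigma\|_\infty^{\eta/q}\le2$.
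\end{proof}

Fix $\vartheta\in C_c^\infty(\R^n)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-1,2]^n$. Define $t$ by $1/t=1-k\eta$. Call a bounded real function $G$ \emph{tame} if $\|\wh{\vartheta G}\|_t\le\exp(L^{K_1+1})$. Against tame functions, $f$ behaves like the normalized indicator of a dense set.

\begin{lemma}\label{tame}
If $G$ is tame and $\omega$ has level $i$, then for every $a$
\[
\int|G(a+w)|f(a+w)\,\omega(w)\,dw\lessapprox\alpha_i\max\big(\|G(a+\cdot)\|_{L^l(\omega)},\,e^{-L}\big).
\]
\end{lemma}

\begin{proof}
Let $X=\|G(a+\cdot)\|_{L^l(\omega)}$, $\Phi=\vartheta G\,\omega(\cdot-a)^{1/l}$ and $\phi=\Phi^{l/2}$. By Lemma \ref{basic}(i) and (ii), $\|\wh\Phi\|_t\le Z:=\exp(2L^{K_1+1})$. Young's inequality gives $\|\wh\phi\|_{t_1}\le Z^{l/2}$, where $1/t_1=1-lk\eta/2\ge3/4$. Also $\|\wh\phi\|_2\le X^{l/2}$.

Write $1/q'=(1-\theta)/2+\theta/t_1$, so that $0\le\theta\le\eta$. By \eqref{dual} and interpolation,
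\[
\int G(a+w)^lf(a+w)\,\omega(w)\,dw=\|\phi\|_{L^2(f)}^2\le M^2Z^{l\theta}X^{l(1-\theta)} .
\]
By H\"older's inequality, the integral in the lemma is at most $\alpha_i(M^2/\alpha_i)^{1/l}Z^\theta X^{1-\theta}$. Now $(M^2/\alpha_i)^{1/l}Z^\theta\lessapprox1$, and $X^{1-\theta}\le e^{L\eta}\max(X,e^{-L})$.
\end{proof}

\begin{proposition}\label{key}
For $i\le L^{79}$, we have $H_i\lessapprox\alpha_i\,H_{i+L^{74}}^{1/2}$.
\end{proposition}

\begin{proof}
Fix $a$ and weights $\sigma\prec\omega$ of level $i$. Let $h=f_{a,\omega}\circ f_{a,\omega}$ and $U=\|h\|_{L^p(\sigma)}$. It suffices to bound $U$, and we may assume that $U\ge\alpha_i^2\gtrsim1$. Put
\[
\psi=e^{N_\omega/2}(h/U)^{p-1},\qquad G=f\circ(\psi\sigma).
\]
Lemma \ref{apriori} gives $\|(h/U)^{p-1}\|_{L^4(\sigma)}\le e^{5L^5}$. Together with Lemma \ref{basic}(iv), this yields
\begin{equation}\label{psi}
\|\psi\|_{L^2(\sigma)}\le e^{L^6},\qquad\|\psi\|_{L^{p'}(\sigma)}\lessapprox1 .
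\end{equation}
Expanding the first factor $h$ below, we find
\[
U=\int h\,(h/U)^{p-1}\sigma\le\int f(a+w)G(a+w)\,\omega(w)\,dw .
\]
The function $G$ is tame, because $2t\ge q$ and
\[
\|\wh G\|_t\le\|\wh f\|_{2t}\|\wh{\psi\sigma}\|_{2t}\le M\exp(L^{K_1})\,e^{L^6}.
\]
Let $X=\|G(a+\cdot)\|_{L^l(\omega)}$. Since $U\ge\alpha_i^2$, Lemma \ref{tame} shows that $X\gtrsim1$ and
\begin{equation}\label{UX}
U\lessapprox\alpha_iX .
\end{equation}

Next we show that the level set $A=\{G\ge(1-1/L)X\}$ is dense. Apply Lemma \ref{local} with $(\sigma,\sigma^+,\omega)$ in place of $(\omega,\sigma,\tau)$. With Lemma \ref{apriori} and \eqref{psi}, it gives $\|G(a+\cdot)\|_{L^p(\omega)}\le e^{2L^6}$. Since $2l\le p$, Cauchy--Schwarz yields
\[
X^l\le\tfrac12X^l+\big(1_A*\omega(a)\big)^{1/2}e^{2lL^6}.
\]
So $1_A*\omega(a)\ge e^{-5L^8}$, and then $\sup1_A*\sigma>e^{-L^9}$ by Lemma \ref{avg}. It is essential that this bound does not involve the frequency sets of the weights.

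Apply Proposition \ref{dense} to $A$ and $\sigma$, obtaining $b$, $\omega'$ and $\delta$. Put $u=\delta^{-1}1_A(b+\cdot)$ and $\Psi=f\circ(u\omega')$. Then $u\omega'$ is a probability density, and $U(u,0;\omega',\omega'^+)\lessapprox1$. Therefore
\begin{align*}
X&\lessapprox\int G(b+w)u(w)\,\omega'(w)\,dw=\int\psi(s)\Psi(b+s)\,\sigma(s)\,ds\\
&\lessapprox\|\Psi(b+\cdot)\|_{L^p(\sigma)}\lessapprox H_{i+L^{74}}^{1/2}.
\end{align*}
The last two steps use \eqref{psi} and Lemma \ref{local}, the latter with $(\omega',\omega'^+,\sigma)$. Combine this with \eqref{UX}.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

\begin{proposition}\label{count}
Every $f$ as in Section \ref{s:sparse} satisfies $\Lambda(f)\ge\exp(-L^K)$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of weights.} The product $\alpha_iH_i$ is non-decreasing and lies between a positive constant and $8M^6$. Among the values $i=jL^{75}$, $0\le j\le L^3$, there is therefore one with
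\[
\alpha:=\alpha_{i+L^{75}}\approx\alpha_i,\qquad H_{i+L^{75}}\approx H_i .
\]
Proposition \ref{key}, at level $i+L^{74}$, gives $H_{i+L^{74}}\lessapprox\alpha^2$. Put $g=f/\alpha$. Choose $x_0$ and a weight $\omega_0$ of level $i$ with $g*\omega_0(x_0)\approx1$. Let $\omega_{j+1}=\omega_j^+$ and $N_j=N_{\omega_j}$. Then
\begin{equation}\label{spread}
g*\omega_j\le1\quad(0\le j\le4),\qquad\sup_aU(g,a;\omega_2,\omega_4)\lessapprox1 .
\end{equation}
We use $\omega_1$ on $\R^d$ and the other weights on $\R^n$. For $x\in\R^n$, define
\[
F_I(y)=\prod_{j\in I}g(x+B_jy),\qquad F_J(y)=\prod_{j\in J}g(x+B_jy).
\]
By Lemma \ref{basic}(iii)--(v), every $\Phi\ge0$ on $\R^d$ satisfies
\begin{equation}\label{split}
\int\Phi\,\omega_1\approx\iint\Phi\Big(y+\sum_{j\in I}E_jw_j\Big)\omega_1(y)\,dy\prod_{j\in I}\omega_2(w_j)\,dw_j .
\end{equation}
The same holds with $J$ in place of $I$.

\emph{Step 2: choice of $x$.} By \eqref{spread}, each term in
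\[
\big(1-g*\omega_3(x)\big)+\sum_{j<k}\int\big(1-g*\omega_2(x+B_jy)\big)\omega_1(y)\,dy
\]
is non-negative. By Lemma \ref{basic}(iii)--(v), the average of this sum against $\omega_0(x-x_0)\,dx$ is $O(1/L)$. Fix an $x$ at which the sum is $O(1/L)$. By \eqref{split} and Lemma \ref{alg}(i),
\[
\int F_I\,\omega_1\approx\int\prod_{j\in I}g*\omega_2(x+B_jy)\,\omega_1(y)\,dy,
\]
and likewise for $J$. Hence
\begin{equation}\label{means}
g*\omega_3(x)\approx1,\qquad\int F_I\,\omega_1\approx1,\qquad\int F_J\,\omega_1\approx1 .
\end{equation}

\emph{Step 3: upper bounds.} Let $\chi=\omega_1^{1/2}$. For $S,S'\in\{I,J\}$ and $s\in\R^n$, set
\[
D_{SS'}(s)=\big((F_S\chi)\circ(F_{S'}\chi)\big)(Rs),\qquad Z_{SS'}(s)=\big(((F_S-1)\chi)\circ((F_{S'}-1)\chi)\big)(Rs).
\]
Write $h_a=g_{a,\omega_2}\circ g_{a,\omega_2}$. By \eqref{split},
\[
D_{II}(s)\lessapprox e^{\Theta(s)}\int\prod_{j\in I}h_{x+B_jy}(B_jRs)\,\omega_1(y)\,dy,
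\]
where $\Theta(s)=N_1(Rs)+\sum_{j\in I}N_2(B_jRs)$. The function $p\Theta$ is negligible for $\omega_3$.

If $s$ has density $\omega_3$, then $B_jRs$ has density proportional to $\exp(-N_3((B_jR)^{-1}\,\cdot\,))$, and this exponent is negligible for $\omega_4$. Lemmas \ref{avg} and \ref{dec} therefore give
\[
\int h_a(B_jRs)^p\,\omega_3(s)\,ds\le2\int h_a^p\,\omega_4\qquad\text{for every }a .
\]
By \eqref{spread} and the inequalities of Minkowski and H\"older, using $kL^3\le p$, we obtain
\begin{equation}\label{upper}
\|D_{II}\|_{L^{L^3}(\omega_3)}\lessapprox1 .
\end{equation}
The same bound holds for $D_{JJ}$.

\emph{Step 4: two-sided bounds.} The ratio $\chi(y\pm Rs)/\chi(y)$ lies between $e^{-N_1(Rs)}$ and $e^{N_1(Rs)}$. Expanding $Z_{SS'}$, and using \eqref{means} and Lemma \ref{basic}(iv), we get
\begin{equation}\label{DZ}
\|D_{SS'}-1-Z_{SS'}\|_{L^p(\omega_3)}=O(1/L).
\end{equation}
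The image of $\omega_3$ under $R$ has non-negative Fourier transform. By Lemma \ref{dec}, all moments of $Z_{II}$ with respect to $\omega_3$ are non-negative. So \eqref{upper} and \eqref{DZ} imply
\[
L^l\int Z_{II}^l\,\omega_3\le\binom{L^3}{l}\int Z_{II}^l\,\omega_3\le\int(1+Z_{II})^{L^3}\omega_3\le\big(1+O(1/L)\big)^{L^3}.
\]
Thus $\|Z_{II}\|_{L^l(\omega_3)}=O(1/L)$, and likewise for $Z_{JJ}$. Lemma \ref{dec} transfers this bound to $Z_{IJ}$. Writing $D=D_{IJ}$, we conclude from \eqref{DZ} that
\begin{equation}\label{Dflat}
\|D-1\|_{L^l(\omega_3)}=O(1/L).
\end{equation}

\emph{Step 5: the last factor.} By Lemma \ref{alg}(ii),
\begin{equation}\label{Dform}
D(s)=\int\prod_{j<k}g(x+s+B_jy)\,\chi(y+Ps)\chi(y+Qs)\,dy .
\end{equation}
We claim that $D(\cdot-x)-1$ is tame. Pair $\vartheta D(\cdot-x)$ with a Schwartz function $v$. Since $\mathbb A$ is injective, the resulting integrand in $(x+s,y)$ is supported in a fixed compact set, so we may insert a fixed smooth cutoff. The factor $\chi(y+Ps)\chi(y+Qs)$ is a superposition of characters of total mass $\chi(0)^2\le\exp(L^{K_1})$. Apply Lemma \ref{multi} with $p_j=q$ for $j<k$ and $p_k=t'$. This is allowed because $(k-1)/q+k\eta\ge r$. The pairing is then $O(\exp(L^{K_1})M^{k-1}\|\wh v\|_{t'})$, and the claim follows by duality.

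Lemma \ref{tame} and \eqref{Dflat} now give $\int g(x+s)|D(s)-1|\,\omega_3(s)\,ds=O(1/L)$. Together with \eqref{means} and \eqref{Dform}, this shows that
\[
\frac12\le\int g(x+s)D(s)\,\omega_3(s)\,ds\le\|\omega_1\|_\infty\|\omega_3\|_\infty\,\alpha^{-k}\Lambda(f).
\]
Since $\alpha\gtrsim1$, Lemma \ref{basic}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a sufficiently large even $L$ with $\log M\le L\lesssim\log M$. If $c$ is small, then $q\le2+L^{-K}\le k/r$. By interpolation with the trivial bound at $q=\infty$, the estimate \eqref{R} holds with exponent $2+L^{-K}$ and constant $e^L$. Each $\mu_N$ is an average of translates of $\mu$, so it obeys the same estimate by Minkowski's inequality and Cauchy--Schwarz. Proposition \ref{count} gives $\Lambda(\mu_N)\ge\exp(-L^K)$ for all $N$. Since $\wh\mu\in L^{k/r}$, Proposition \ref{limit} applies.
\end{proof}

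\begin{proof}[Proof of Corollary \ref{rel}]
We keep track of the constants in the restriction theorem of Mockenhaupt \cite{Mo} and Mitsis \cite{Mi}. Let $\mu=\sum_{j\ge0}\mu^{(j)}$ be a Littlewood--Paley decomposition. By (a) and (b), convolution with $\wh{\mu^{(j)}}$ has norm $O(C_12^{j\eps})$ on $L^2$, and norm $O_\beta(C_22^{-j\beta/2})$ from $L^1$ to $L^\infty$. Take $q=2+8\eps/\beta\le3$. By interpolation, its norm from $L^{q'}$ to $L^q$ is $O_\beta(C_1C_2^{4\eps/\beta}2^{-2j\eps/3})$. Summing in $j$ and using the $TT^*$ argument gives \eqref{R} with $M^2\lesssim_\beta C_1C_2^{4\eps/\beta}/\eps$.

Choose a compact $F'\subseteq F$ with $\mu(F')\ge\mu(F)/2$. The normalized restriction of $\mu$ to $F'$ obeys \eqref{R} with constant $M\mu(F')^{-1/2}$. The logarithm of this constant is $O_\beta(\eps^{-\gamma})$. Since $\gamma K=1/2$, Theorem \ref{main} applies for small $\eps$.
\end{proof}

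\begin{proof}[Proof of Corollary \ref{noball}]
Take $N=e^{1/\eps}$. By Plancherel's theorem, $\|\mu_N\|_2^2\le T$ for some $T\asymp C_2^2/\eps$. So $\mu_N1_{\{\mu_N\le2T\}}$ has mass at least $1/2$. After normalization it is bounded by $4T$, and so it obeys \eqref{Rf} with $L=O(\eps^{-\gamma})$. Proposition \ref{count} gives $\Lambda(\mu_N)\ge\exp(-O(\eps^{-1/2}))$.

Since $k/r>2$, for small $\eps$ there is $c'=c'(n,k)>0$ such that $\|\wh\mu\|_{k/r}\lesssim C_2$ and $\|\wh\mu-\wh{\mu_N}\|_{k/r}\lesssim C_2N^{-c'}$. The error in Proposition \ref{limit} is thus $O(C_2^ke^{-c'/\eps})$, and $\Lambda^*(\mu)>0$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{proof}[Proof of Corollary \ref{gauge}]
We have $\sup_{u\ge0}(u^{\gamma/2}-\eps u)\le\eps^{-\gamma/(2-\gamma)}=o(\eps^{-\gamma})$. So, given $F$ and $\BB$, the hypotheses of Corollary \ref{rel} hold for all small $\eps$. For triangles, identify $\R^2$ with $\mathbb C$ and let $B_1,B_2,B_3$ be multiplication by $0,1,z$, where $z\ne0,1$. The differences $B_i-B_j$ are invertible, so this system is weakly non-degenerate.
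\end{proof}

The following is a quantitative form of Shmerkin's example \cite{Sh}, with random translations as in Bluhm \cite{Bl}.

\begin{proposition}\label{sharp}
For $0<\beta<n$, there is a probability measure $\mu$ on $[0,1]^n$ that satisfies (b) for some $C_2$, has no non-trivial three-term progression in its support, and obeys
\[
\mu(B(x,t))\le Ct^n\exp\big(C\sqrt{\log(1/t)}\big)\qquad(0<t\le1).
\]
\end{proposition}

\begin{proof}
Fix a small $\theta>0$. Let $Q_j=\lceil\exp((1+\theta)^j)\rceil$, $t_0=1$ and $t_j=t_{j-1}/(100Q_j)$. Products of Behrend sets \cite{Be} give progression-free sets $S_j\subseteq\{0,\dots,Q_j-1\}^n$ with $|S_j|\ge Q_j^n\exp(-C\sqrt{\log Q_j})$. For each finite word $\mathbf a$, let $\zeta_{\mathbf a}$ be an independent random vector with a fixed smooth density $w$ supported in $[0,1/4]^n$. Given these vectors, let $\mu$ be the law of
\[
\sum_{j\ge1}t_{j-1}\Big(\frac{a_j}{2Q_j}+\zeta_{a_1\dots a_{j-1}}\Big),
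\]
where the $a_j\in S_j$ are independent and uniform.

At stage $j$, the measure is carried by $P_j=|S_1|\cdots|S_j|$ disjoint cubes of side $t_j$ and equal mass. Suppose that the digits of $x,y,z\in\supp\mu$ first fail to agree at stage $j$. Then $\|x+z-2y\|_\infty\ge50t_j-2t_j>0$, so there are no non-trivial progressions. Also $P_jt_j^n\ge\exp(-C(1+\theta)^{j/2})$. If $t_j<t\le t_{j-1}$, a ball of radius $t$ meets $O((t/t_j)^n)$ of these cubes, and $(1+\theta)^j\lesssim_\theta1+\log(1/t)$. This gives the ball condition.

For large $|\xi|$, take the largest $j$ with $t_j\ge|\xi|^{\theta-1}$. Since $\log t_{j+1}/\log t_j\to1+\theta$, we have $P_j\ge|\xi|^{n(1-4\theta)}$. Condition on the $\zeta_{\mathbf a}$ with $\mathbf a$ of length less than $j$. Then $\wh\mu(\xi)$ is an average of $P_j$ independent variables of modulus at most $1$. Their means are bounded by $|\wh w(t_j\xi)|\lesssim_\theta|\xi|^{-n}$. By Hoeffding's inequality, $|\wh\mu(\xi)|\lesssim_\theta|\xi|^{-n(1-5\theta)/2}$ outside an event of probability $4\exp(-c|\xi|^{n\theta})$. Apply the Borel--Cantelli lemma to a $2^{-ns}$-net of each annulus $2^s\le|\xi|<2^{s+1}$. As $\wh\mu$ is Lipschitz, (b) holds almost surely when $n(1-5\theta)\ge\beta$.
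\end{proof}

This measure satisfies (a) for every $\eps$, with $C_1=\exp(O(1/\eps))$. By the proof of Corollary \ref{rel}, it satisfies \eqref{R} with $\log M=O(1/(q-2))$ as $q\downarrow2$. Moreover, $(1-C_1^{-1})w+C_1^{-1}\mu$ satisfies (a) and (b) with constants independent of $\eps$, and it gives measure at least $C_1^{-1}$ to a progression-free set. These are the sharpness assertions of the introduction.

If we instead take $S_j$ to be the whole grid, then $P_jt_j^n=100^{-nj}$. The resulting measure is supported on a null set and obeys $\mu(B(x,t))\lesssim t^n(\log(2/t))^C$, so Corollary \ref{gauge} applies to it.

\appendix
\section{Almost-periodicity}

The proof below follows the pattern of \cite{CrS,Sa,SS}.

\begin{lemma}\label{ap}
Let $\sigma_1$ be a weight on $\R^n$, and put $\sigma_2=\sigma_1^+$ and $Z=e^{L^{14}}$. Let $\mu_i\le Z\sigma_i$ be probability densities, let $S$ be measurable, and define
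\[
\phi(v)=\iint1_S(b-b'+v)\,\mu_1(b)\mu_2(b')\,db\,db' .
\]
Then $\int\phi\,\omega'=\phi(0)+O(1/L)$ for some $\omega'\prec\sigma_2$ whose level exceeds that of $\sigma_1$ by at most $L^{62}/2$.
\end{lemma}

\begin{proof}
Put $\sigma_3=\sigma_2^+$, $N_i=N_{\sigma_i}$, $j=L^{14}$ and $D=L^{45}$.

\emph{Sampling.} Let $G(y)=\int1_S(b+y)\mu_1(b)\,db$. For $\mathbf b\in(\R^n)^D$, let $G_{\mathbf b}(y)=D^{-1}\sum_i1_S(b_i+y)$. Call $\mathbf b$ \emph{good} if $\|G_{\mathbf b}-G\|_{L^j(\sigma_2)}\le L^{-15}$. The Marcinkiewicz--Zygmund inequality bounds the $j$-th moment of $G_{\mathbf b}(y)-G(y)$ under $\mu_1^{\otimes D}$ by $(Cj/D)^{j/2}$. So $\mathbf b$ is good with probability at least $1/2$.

The set $Y=\{N_2\le L^{-50}\}$ has $\sigma_3(Y)\ge1/2$. For $s\in Y$, we have $\prod_i\mu_1(b_i+s)\le2Z^D\prod_i\sigma_1(b_i)$. By Fubini's theorem, there is a $\mathbf b$ for which
\[
X=\{s\in Y:(b_1+s,\dots,b_D+s)\text{ is good}\}
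\]
has $\sigma_3(X)\ge Z^{-D}/8\ge e^{-L^{60}}$.

If $s\in X$ and $N_2(v)\le1$, then $\|G_{\mathbf b}(\cdot+s+v)-G(\cdot+v)\|_{L^j(\sigma_2)}\le2L^{-15}$. Since $Z^{1/j}=e$, H\"older's inequality gives
\[
\phi(v)=\int G_{\mathbf b}(s+v-b')\mu_2(b')\,db'+O(L^{-15}).
\]
Hence $\phi(v+s-s')=\phi(v)+O(L^{-15})$ for $s,s'\in X$ and $N_2(v)\le1/2$. Let $\nu$ be the normalized restriction of $\sigma_3$ to $X$, and let $\pi$ be the $j$-fold convolution power of $\nu\circ\nu$. Telescoping gives
\begin{equation}\label{tele}
\phi*\pi(v)=\phi(v)+O(1/L)\qquad\text{when }N_2(v)\le1/4 .
\end{equation}

\emph{Fourier expansion.} With $\chi=\sigma_1^{1/2}$, put
\[
\tilde\phi(v)=\int\big((1_S\chi)\circ(\mu_1/\chi)\big)(v-b')\,\mu_2(b')\,db' .
\]
For $N_2(v)\le1$, Lemma \ref{basic}(iv) gives
\[
|\tilde\phi(v)-\phi(v)|\le Z\int\big(e^{N_1(v)+N_1(b')}-1\big)\sigma_2(b')\,db'\lesssim Z\kappa^{1/2}.
\]
So \eqref{tele} remains true with $\tilde\phi*\pi$ on the left. The Fourier transform of $\tilde\phi$ has $L^1$ norm at most $\|1_S\chi\|_2\|\mu_1/\chi\|_2\le Z^{1/2}$. Let $\Sigma=\{|\wh\nu|\ge1/2\}$. Since $\wh\pi=|\wh\nu|^{2j}$, it follows that for $N_2(v)\le1/4$
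\begin{equation}\label{spec}
|\phi(v)-\phi(0)|\le O(1/L)+Z^{1/2}\Big(2\cdot4^{-j}+\sup_{\xi\in\Sigma}|e(\xi\cdot v)-1|\Big).
\end{equation}

\emph{The large spectrum.} Put $h_0=L^{61}$. Choose a longest sequence $\xi_1,\dots,\xi_h\in\Sigma$, with $h\le h_0$, such that $|\wh{\sigma_3}|\le3^{-h_0}$ at every non-trivial combination of the $\xi_i$ with coefficients in $\{0,\pm1\}$. Choose $|c_i|=1$ so that $\int\operatorname{Re}(c_ie(\xi_i\cdot x))\,d\nu\ge1/2$, and put
\[
\Pi(x)=\prod_{i=1}^h\Big(1+\tfrac14\operatorname{Re}(c_ie(\xi_i\cdot x))\Big).
\]
Then $\int\Pi\,\sigma_3\le2$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/4$, Jensen's inequality gives
\[
h/16\le\int\log\Pi\,d\nu\le\log\int\Pi\,d\nu\le L^{60}+1 .
\]
Thus $h<h_0$. By maximality, every $\xi\in\Sigma$ is the sum of a $\{0,\pm1\}$-combination of the $\xi_i$ and a point $\zeta$ with $|\wh{\sigma_3}(\zeta)|>3^{-h_0}$. Such a $\zeta$ satisfies
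\[
|e(\zeta\cdot v)-1|\le3^{h_0}\|\sigma_3(\cdot+v)-\sigma_3\|_1\le3^{h_0}(e^{N_3(v)}-1).
\]

Define $\omega'$ by adjoining the coordinates of the $\xi_i$ to the frequency set of $\sigma_3$ and multiplying its parameter $\rho$ by $e^{-2h_0}$. This weight has the required level. If $N_{\omega'}(v)\le e^L$, then $N_3(v)$ and each $\operatorname{dist}(\xi_i\cdot v,\mathbb Z)$ are at most $e^{L-2h_0}$. The supremum in \eqref{spec} is then at most $e^{-L^{60}}$, so $\phi(v)=\phi(0)+O(1/L)$. By Lemma \ref{basic}(ii), the remaining $v$ have $\omega'$-measure at most $1/L$.
\end{proof}

\end{document}
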